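\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\qD}{q_{\D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\bone}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{On graphs with few positive or few distinct distance eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance regular graphs with one positive distance eigenvalue were classified by Koolen and Shpectorov, and the list of their distance spectra was completed by Aalipour et al. We extend the classification and the list of spectra to distance regular graphs with at most four positive distance eigenvalues. For each $t\ge5$, we show that only finitely many distance regular graphs other than complete multipartite graphs have exactly $t$. We also give a negative answer to the question of Aalipour et al.\ whether a tree of diameter $d$ must have at least $d+1$ distinct distance eigenvalues. The number can fall short of $d+1$ by $\sqrt d/21$ for infinitely many $d$, and by $d^{1/3}/90$ for every sufficiently large $d$.
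\end{abstract}

\section{Introduction}\label{sintro}

For a connected graph $G$, the \emph{distance matrix} $\D(G)$ has as its $u,v$-entry the distance $d(u,v)$, and its eigenvalues are the \emph{distance eigenvalues} of $G$. Graham and Pollak \cite{GP71} were led to this matrix by an addressing problem, and proved that for a tree it is invertible and has one positive eigenvalue. Later work is surveyed in \cite{AH14,HR}. We study the number $n_+(G)$ of positive distance eigenvalues, counted with multiplicity, and the number $\qD(G)$ of distinct distance eigenvalues.

Koolen and Shpectorov \cite{KS94} found all distance regular graphs with $n_+(G)=1$, and Aalipour et al.\ \cite{A16} finished the computation of their distance spectra. Some of these spectra were derived again in \cite{KAGH}, which treats one positive eigenvalue for the more general $q$-distance matrix. In Section~\ref{sdrg} we determine the distance regular graphs with $n_+(G)\le4$ and their distance spectra, and we settle every larger value of $n_+(G)$ up to finitely many graphs (Theorem~\ref{thm:drg}). We use the classification in \cite{KS94} and Godsil's results on multiplicities \cite{G88}. The latter say nothing about the least eigenvalue of a bipartite graph, and that case needs a separate argument.

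Section~\ref{stree} concerns trees. Using an interlacing theorem of Merris \cite{M90}, Aalipour et al.\ showed that $\qD(T)\ge\lfloor d/2\rfloor$ for a tree $T$ of diameter $d$. They asked whether $\qD(T)\ge d+1$, and confirmed this for all trees with at most 20 vertices. Zhang and Lin \cite{ZL23} later proved that only stars have $\qD(T)=3$, in agreement with the proposed bound. We show that the bound fails for a tree with 252 vertices (Example~\ref{ex:spider}). We then construct trees with $\qD(T)\le d+1-\sqrt d/21$ for infinitely many $d$ (Theorem~\ref{thm:sqrt}), and with $\qD(T)\le d+1-d^{1/3}/90$ for all large $d$ (Theorem~\ref{thm:all}). Thus the bound cannot be repaired by subtracting a constant or by restricting it to an infinite set of diameters.

Graphs are finite, simple and connected, with at least two vertices. We write $J$ for an all ones matrix, $\bone$ for an all ones vector, and $\be_v$ for the standard basis vector of a vertex $v$. In a spectrum, $\theta^{(m)}$ stands for $m$ copies of $\theta$.

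\section{Distance regular graphs having few positive distance eigenvalues}\label{sdrg}

Let $G$ be distance regular of degree $k$. If $d(u,v)=i$, then $c_i$, $a_i$ and $b_i$ denote the numbers of neighbors of $v$ at distance $i-1$, $i$ and $i+1$ from $u$. We put $b_i=0$ for $i\ge\diam(G)$. We use the following facts from \cite{BCN}.

\begin{itemize}
\item The $c_i$ are nondecreasing and the $b_i$ are nonincreasing. The matrix $\D(G)$ is a polynomial in the adjacency matrix, and its spectrum depends only on the intersection array \cite[Section 4.1]{BCN}.
\item If $\diam(G)\ge4$ and $c_2\ge2$, then $c_3\ge\frac32c_2$ \cite[Theorem 5.4.1]{BCN}.
\item If $G$ is bipartite, then $b_i+c_i=k$. A \emph{halved graph} of $G$ has one part of $G$ as its vertex set, with vertices adjacent when they are at distance 2 in $G$. By \cite[Proposition 4.2.2]{BCN} it is distance regular of diameter $\lfloor\diam(G)/2\rfloor$, with intersection numbers
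\begin{equation}\label{eq:half}
b_i'=b_{2i}b_{2i+1}/c_2,\qquad c_i'=c_{2i-1}c_{2i}/c_2 .
\end{equation}
\end{itemize}

\begin{thm}[{\cite[Theorem 1]{KS94}}]\label{thm:KS}
The distance regular graphs with $n_+(G)=1$ are the cocktail party graphs, cycles, Hamming graphs (including complete graphs), Doob graphs, Johnson graphs, double odd graphs and halved cubes, the three Chang graphs, and the Gosset, Schl\"afli, icosahedral, Petersen and dodecahedral graphs.
\end{thm}

The distance spectra of all these graphs are collected in \cite[Section 3]{A16}.

\begin{thm}[Godsil \cite{G88}; see also \cite{G93,DKT}]\label{thm:G}
Let $G$ be a distance regular graph of degree $k\ge3$ that is not complete multipartite, and let $\theta\ne\pm k$ be an adjacency eigenvalue of multiplicity $m$. Then $\diam(G)\le3m-4$ and $k\le(m-1)(m+2)/2$. In particular $m\ge3$. If $m=3$, then $G$ is the graph of a Platonic solid.
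\end{thm}

\subsection{Bipartite graphs}

The hypercube $Q_k$ has degree $k$, $c_2=2$ and halved graph $\frac12Q_k$. The double odd graph $DO(k-1)$ has degree $k$, $c_2=1$ and halved graph $J(2k-1,k-1)$.

\begin{lem}\label{lem:bip}
Let $G$ be a bipartite distance regular graph of degree $k\ge3$ and diameter at least $4$. Suppose that $\bx^T\D(G)\bx\le0$ whenever $\bx$ sums to zero on each of the two parts. Then $G$ has the intersection array of $Q_k$ or of $DO(k-1)$. In particular, $n_+(G)=1$.
\end{lem}

\begin{proof}
We first show that $c_3\le c_2+1$. Choose $u,v,w$ with $d(u,v)=1$, $d(u,w)=2$ and $d(v,w)=3$. Of the $c_3$ neighbors of $w$ at distance 2 from $v$, at most $c_2$ are adjacent to $u$, and the rest are at distance 3 from $u$. If $c_3\ge c_2+2$, there are two vertices $z,z'$ of the latter kind. Then $\bx=2\be_u-2\be_w-2\be_v+\be_z+\be_{z'}$ sums to zero on each part, but
\[\bx^T\D(G)\bx=2(-4-8+12+12-8-4+2)=4.\]
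So $c_3\le c_2+1$. Since $c_2\ge2$ implies $c_3\ge\frac32c_2$, the pair $(c_2,c_3)$ is $(1,1)$, $(1,2)$ or $(2,3)$.

Let $H$ be a halved graph of $G$, of degree $k'$. By \eqref{eq:half} its parameters are as follows.
\[
\begin{array}{c|ccc}
(c_2,c_3)&k'&a_1'&c_2'\\\hline
(1,1)&k(k-1)&k-2&c_4\\
(1,2)&k(k-1)&2k-3&2c_4\ge4\\
(2,3)&k(k-1)/2&2k-4&3c_4/2>4
\end{array}
\]
The matrix $2\D(H)$ is a principal submatrix of $\D(G)$, and by hypothesis it is negative semidefinite on $\bone^\perp$. Hence $H$ is listed in Theorem~\ref{thm:KS}. As $\diam(H)\ge2$ and $a_1'>0$, the possibilities for $H$ and $(k',a_1',c_2')$ are these.
\[
\begin{array}{ll|ll}
\text{cocktail party }CP(m)&(2m-2,\,2m-4,\,2m-2)&\text{Gosset}&(27,16,10)\\
\text{Johnson }J(m,r)&(r(m-r),\,m-2,\,4)&\text{Schl\"afli}&(16,10,8)\\
\text{halved cube }\frac12Q_m&(m(m-1)/2,\,2m-4,\,6)&\text{Chang}&(12,6,4)\\
\text{Hamming }H(r,m)&(r(m-1),\,m-2,\,2)&\text{icosahedral}&(5,2,2)
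\end{array}
\]
Here a Doob graph is counted with the graph $H(r,4)$ that has the same intersection array.

Suppose $(c_2,c_3)=(1,1)$. Then $k'=(a_1'+1)(a_1'+2)$. In every entry except the Hamming entry, $k'$ is smaller than this. So $H$ has the array of $H(k,k)$. This gives $c_4=2$, hence $b_4=k-2$, and also $b_4b_5=b_2'=(k-2)(k-1)$. Thus $b_5>b_4$, a contradiction.

Suppose $(c_2,c_3)=(1,2)$. Then $a_1'$ is odd and $c_2'\ge4$, so $H=J(m,r)$ with $m=2k-1$ and $r(m-r)=k(k-1)$. Thus $H\cong J(2k-1,k-1)$.

Suppose $(c_2,c_3)=(2,3)$. Then $c_2'>4$, and $k'=k(k-1)/2$ is neither 16 nor 27. The value of $a_1'$ shows that $H$ is $\frac12Q_k$ or $CP(k)$. The second case forces $k=4$, and $CP(4)\cong\frac12Q_4$.

Finally, $k$, $c_2$ and the array of $H$ determine the array of $G$. Indeed, suppose $c_{2i}$ is known. If $b_{2i}=k-c_{2i}$ is nonzero, then \eqref{eq:half} gives $b_{2i+1}$ and so $c_{2i+1}$. If $b_{2i+1}$ is also nonzero, then \eqref{eq:half} gives $c_{2i+2}$. Therefore $G$ has the array of $DO(k-1)$ or of $Q_k$, and $n_+(G)=1$ by Theorem~\ref{thm:KS}.
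\end{proof}

\subsection{The classification}

Let $K_{t\times m}$ be the complete multipartite graph with $t$ parts of size $m$. The \emph{crown graph} $Cr_m$ is $K_{m,m}$ with a perfect matching deleted.

\begin{thm}\label{thm:drg}
Let $G$ be a distance regular graph of degree $k$.
\begin{enumerate}
\item $n_+(G)=2$ if and only if $G=K_{2\times m}$ with $m\ge3$ or $G=Cr_m$ with $m\ge5$.
\item For $t\in\{3,4\}$, $n_+(G)=t$ if and only if $G=K_{t\times m}$ with $m\ge3$.
\item If $n_+(G)=t\ge5$, then either $G=K_{t\times m}$ with $m\ge3$, or $G$ is one of the finitely many graphs with $\diam(G)\le3t-7$ and $k\le(t-2)(t+1)/2$.
\end{enumerate}
The distance spectra of $K_{t\times m}$ and $Cr_m$ are, respectively,
\[\left\{tm+m-2,\ (m-2)^{(t-1)},\ (-2)^{(tm-t)}\right\}\quad\text{and}\quad\left\{3m,\ m-4,\ 0^{(m-1)},\ (-4)^{(m-1)}\right\}.\]
\end{thm}

\begin{proof}
The first spectrum follows from $\D(K_{t\times m})=J+I_t\otimes J_m-2I$. So $n_+(K_{t\times m})$ is $t$ for $m\ge3$ and 1 for $m\le2$.

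Next let $G$ be bipartite of diameter 3, with parts of size $m\ge3$ and biadjacency matrix $B$. Then $BB^T=(k-c_2)I+c_2J$ with $k>c_2$, and
\[\D(G)=\begin{bmatrix}2J-2I&3J-2B\\3J-2B^T&2J-2I\end{bmatrix}\]
has eigenvalues $5m-2k-2$, $2k-m-2$ and $(-2\pm2\sqrt{k-c_2})^{(m-1)}$. If $k-c_2\ge2$, then $n_+(G)\ge m\ge3$. If $k-c_2=1$, then $k(k-1)=c_2(m-1)$ gives $k=m-1$. In that case $G=Cr_m$, its spectrum is as stated, and $n_+(G)=2$ exactly when $m\ge5$.

Now suppose that $n_+(G)=t\ge2$ and $G$ is not complete multipartite. By Theorem~\ref{thm:KS}, $k\ge3$ and $G$ is not the graph of a Platonic solid. The matrix $\D(G)$ acts as a scalar on each adjacency eigenspace. If the scalar is positive for some eigenvalue $\theta\ne\pm k$, then $\theta$ has multiplicity at most $t-1$, and Theorem~\ref{thm:G} gives $t\ge5$ and the bounds in part 3. Otherwise the scalar is positive only for $k$ and $-k$. Then $G$ is bipartite, $t=2$, and $\bx^T\D(G)\bx\le0$ whenever $\bx$ sums to zero on each part. Lemma~\ref{lem:bip} gives $\diam(G)\le3$. Since $G$ is not complete bipartite, its diameter is 3, and so $G=Cr_m$ with $m\ge5$.
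\end{proof}

\begin{rem}
Part 2 does not extend to $t=5$. The line graph of the Petersen graph is distance regular with distance spectrum $\{26,1^{(4)},(-1)^{(5)},(-5)^{(5)}\}$.
\end{rem}

\section{Number of distinct distance eigenvalues of a tree}\label{stree}

\begin{quest}[{\cite[Section 4.3]{A16}}]\label{q:tree}
Does every tree $T$ satisfy $\qD(T)\ge\diam(T)+1$?
\end{quest}

Our counterexamples consist of a long path with many short paths attached. One family of eigenvalues has multiplicities so large that the short paths add no distinct eigenvalues. The numbers of short paths are then chosen so that every eigenvalue in a second family is repeated.

Let $T$ be a tree of order $n$ with Laplacian matrix $L=L_T$, and let $\tau=\tau_T$ be the vector with entries $2-\deg v$. The formula of Graham and Lov\'asz \cite{GL78} for $\D(T)^{-1}$ rests on the identities
\begin{equation}\label{eq:GL}
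\D(T)\tau=(n-1)\bone,\qquad \D(T)L=\bone\tau^T-2I .
\end{equation}
For $\lambda>0$, let $m_T(\lambda)\ge0$ be the multiplicity of $-2/\lambda$ as an eigenvalue of $\D(T)$. For any finite set $\Lambda$ of positive numbers,
\begin{equation}\label{eq:count}
\qD(T)\le n-\sum_{\lambda\in\Lambda}\bigl(m_T(\lambda)-1\bigr).
\end{equation}

\begin{lem}\label{lem:eig}
Let $\lambda>0$. Then $\D(T)\by=-\frac2\lambda\by$ if and only if there is a scalar $c$ with
\[(L-\lambda I)\by=c\tau\quad\text{and}\quad\tau^T\by=c(n-1).\]
\end{lem}

\begin{proof}
Put $c=\tau^T\by/(n-1)$. By \eqref{eq:GL}, $\D(T)\bigl((L-\lambda I)\by-c\tau\bigr)=-2\by-\lambda\D(T)\by$, and $\D(T)$ is invertible.
\end{proof}

From now on $\lambda=2-2\cos\varphi$ with $0<\varphi<\pi$, and we put
\[\omega=-e^{\varphi\sqrt{-1}},\qquad C(j)=\cos\bigl((j+\tfrac12)\varphi\bigr),\qquad S(j)=\frac{\sin j\varphi}{\sin\varphi}.\]
Note that $C(-1-j)=C(j)$, $C(0)\ne0$ and $S(j+1)-S(j)=C(j)/C(0)$. Both $C$ and $S$ solve the recurrence
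\begin{equation}\label{eq:rec}
(2-\lambda)y_j-y_{j-1}-y_{j+1}=0 .
\end{equation}
For a vector $\by=(y_0,\dots,y_{t-1})$ on the path $P_t$, the left side of \eqref{eq:rec} is entry $j$ of $(L-\lambda I)\by$, provided that $y_{-1}=y_0$ and $y_t=y_{t-1}$.

For odd $s$, let $\Lambda_s$ be the set of $\lambda$ with $\omega^s=1$, that is, with $s\varphi$ an odd multiple of $\pi$. Then $|\Lambda_s|=(s-1)/2$. For odd $s'$, we have $\Lambda_s\subseteq\Lambda_{s'}$ if $s\mid s'$, and $\Lambda_s\cap\Lambda_{s'}=\emptyset$ if $\gcd(s,s')=1$. For $j\ge0$, $C(j)=0$ if and only if $\lambda\in\Lambda_{2j+1}$.

\begin{rem}\label{rem:cos}
Let $\lambda\in\Lambda_s$. Every solution of \eqref{eq:rec} satisfies $y_{j+s}=-y_j$. So if $s\mid t$, the \emph{cosine vector} $(C(0),\dots,C(t-1))$ is a Laplacian eigenvector of $P_t$ for $\lambda$. If $t$ is also odd, its two end entries sum to zero, and it is orthogonal to $\tau_{P_t}$. These vectors are classical; for their role in the distance spectrum of a path see \cite{RP90}.
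\end{rem}

\subsection{Paths with pendant paths}

Fix an odd integer $\ell\ge3$, integers $0=k_0<k_1<\dots<k_r$ with $\ell\mid 2k_r+1$, and positive integers $x_0,\dots,x_r$ with $x_0=x_r=1$. Put $j_i=(4\ell+2)k_i$ and $m=j_r$. Start from a path $P=u_0u_1\cdots u_m$, and for each $i$ attach to $u_{j_i}$ exactly $x_i$ pendant paths, each having $\ell$ new vertices. The resulting tree $T$ has diameter $d$ and order $n$ given by
\begin{equation}\label{eq:dn}
d+1=(2k_r+1)(2\ell+1),\qquad n=d+1+\ell X,\qquad\text{where }X=x_1+\dots+x_{r-1}.
\end{equation}
Define weights $s_0=s_r=1$ and $s_i=2x_i$ for $0<i<r$. For a sequence of complex numbers, put
\[\area(\alpha_0,\dots,\alpha_r)=\sum_{h<i}\im(\overline{\alpha_h}\,\alpha_i).\]

Pendant vertices and branches were used to produce multiple distance eigenvalues in \cite{M90}, and pendant copies of $P_4$ were used to preserve the eigenvalue $-1$ in \cite{ZL23}. Part 1 of the next result is of this familiar type. Part 2 supplies an additional eigenvector, which has $c\ne0$ in Lemma~\ref{lem:eig}.

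\begin{prop}\label{prop:mult}
Let $T$ be as above.
\begin{enumerate}
\item If $\lambda\in\Lambda_{2\ell+1}$, then $m_T(\lambda)\ge X+1$.
\item Let $\lambda\in\Lambda_\ell$ and $\alpha_i=s_i\omega^{2k_i}$. If $(1+\omega)\sum_i\alpha_i$ is real and $\area(\alpha_0,\dots,\alpha_r)=(n-1)\im\omega$, then $m_T(\lambda)\ge2$.
\end{enumerate}
Consequently, if the hypotheses of part 2 hold for $g$ values of $\lambda$, then $\qD(T)\le d+1-g$.
\end{prop}

\begin{proof}
For part 1, let $v$ be the leaf of the pendant path at $u_0$, and let $w$ be one of the other $X+1$ leaves. The path from $v$ to $w$ has $(2k_i+1)(2\ell+1)$ vertices for some $i$. On it, $u_{j_h}$ has index $\ell+j_h$, and $2(\ell+j_h)+1=(4k_h+1)(2\ell+1)$. So the cosine vector of this path vanishes at every vertex that has a neighbor off the path. Extended by zero, it is an eigenvector of $L_T$ for $\lambda$ that is orthogonal to $\tau_T$. Among the leaves it is nonzero exactly at $v$ and $w$, so these $X+1$ vectors are independent. Now apply Lemma~\ref{lem:eig} with $c=0$.

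For part 2, we first reduce to $P$. Put $\sigma=\tau_P-2\sum_ix_i\be_{u_{j_i}}=-\sum_is_i\be_{u_{j_i}}$, and suppose that a vector $\by$ on $P$ satisfies
\begin{equation}\label{eq:red}
(L_P-\lambda I)\by=c\sigma,\qquad \sigma^T\by=c(n-1).
\end{equation}
On a pendant path $w_1\cdots w_\ell$ attached at $w_0\in P$, set $\by(w_j)=\eta_j$, where $(\eta_j)$ solves \eqref{eq:rec} with $\eta_0=\by(w_0)$ and $\eta_1=\eta_0-c$. By Remark~\ref{rem:cos}, $\eta_\ell=-\eta_0$ and $\eta_{\ell+1}=-\eta_1$. Hence $(L_T-\lambda I)\by$ has entry $\eta_{\ell+1}-\eta_\ell=c$ at $w_\ell$ and entry 0 at $w_1,\dots,w_{\ell-1}$. Its entry at $u_{j_i}$ is $c\sigma(u_{j_i})+cx_i=c\tau_T(u_{j_i})$. Thus $(L_T-\lambda I)\by=c\tau_T$. Each pendant path changes $\tau^T\by$ by $\eta_\ell-\eta_0=-2\by(w_0)$, so $\tau_T^T\by=\sigma^T(\by|_P)=c(n-1)$. By Lemma~\ref{lem:eig}, it is enough to find two independent solutions of \eqref{eq:red}.

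Since $j_i$ is even and $j_i\equiv2k_i\pmod\ell$, we have $\alpha_i=s_ie^{j_i\varphi\sqrt{-1}}$. Also $\im\omega=-\sin\varphi$, and $1+\omega$ is a nonzero purely imaginary multiple of $e^{\varphi\sqrt{-1}/2}$. So the two hypotheses say that
\begin{equation}\label{eq:hyp}
\sum_is_iC(j_i)=0,\qquad-\sum_{h<i}s_hs_iS(j_i-j_h)=n-1 .
\end{equation}
The order $m+1$ of $P$ is an odd multiple of $\ell$. By the first equation in \eqref{eq:hyp}, the cosine vector of $P$ solves \eqref{eq:red} with $c=0$.

For a second solution, put $y_j=\sum_{i:\,j_i\le j}s_iS(j-j_i)$ for all integers $j$. The left side of \eqref{eq:rec} is then $-s_i$ at $j=j_i$ and 0 elsewhere. Moreover $y_{-1}=y_0=0$, and
\[y_{m+1}-y_m=\frac1{C(0)}\sum_is_iC(m-j_i)=-\frac1{C(0)}\sum_is_iC(j_i)=0.\]
So $\by=(y_0,\dots,y_m)$ satisfies $(L_P-\lambda I)\by=\sigma$. The second equation in \eqref{eq:hyp} says that $\sigma^T\by=n-1$. This solves \eqref{eq:red} with $c=1$, and the two solutions are independent because $\sigma\ne0$.

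The last assertion follows from \eqref{eq:count} and \eqref{eq:dn}, since $\Lambda_{2\ell+1}$ has $\ell$ elements and is disjoint from $\Lambda_\ell$.
\end{proof}

\begin{ex}\label{ex:spider}
Take $\ell=3$, $(k_0,k_1,k_2)=(0,2,4)$ and $x_1=63$. Then $T$ is the spider with two legs of length 31 and 63 legs of length 3, so $d=62$ and $n=252$. For $\lambda=1$, the number $\omega$ is a primitive cube root of unity and $(\alpha_0,\alpha_1,\alpha_2)=(1,126\omega,\omega^2)$. We find
\[(1+\omega)(\alpha_0+\alpha_1+\alpha_2)=-125,\qquad\area(\alpha_0,\alpha_1,\alpha_2)=(126-1+126)\im\omega=251\im\omega.\]
Hence $\qD(T)\le62=\diam(T)$, and the answer to Question~\ref{q:tree} is no.
\end{ex}

\subsection{Far fewer distinct distance eigenvalues than the diameter}

We now satisfy the hypotheses of Proposition~\ref{prop:mult} for many values of $\lambda$ at once. Let $p\equiv3\pmod4$ be a positive integer, not necessarily prime, and let $R\ge18$ be even. Put
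\[\ell=7p,\qquad \kappa=(\ell-1)/2,\qquad N=\ell(2\ell+1),\qquad n_0=(2R+1)N+13\ell .\]
Both $n_0/2=\ell\bigl((2R+1)\ell+R+7\bigr)$ and $(\ell+3)/2$ are even, and the first is the larger. So there are positive integers $x,x'$ with
\[x+x'=n_0/2,\qquad x-x'=(\ell+3)/2 .\]
Take $r=18$ and $k_{18}=R\ell+\kappa$. For $1\le i\le17$, let $k_i$ be the integer with $(R-18+i)\ell\le k_i<(R-17+i)\ell$ that has the residue shown below, and take $x_i$ from the last row.
\[
\begin{array}{c|c|c|c|c|c|c}
i&1,\dots,7&8,\,9&10,\,11&12,\,13&14,\,15&16,\,17\\\hline
k_i\bmod\ell&0,\,6p,\,5p,\,3p,\,p,\,2p,\,4p&\kappa-p,\ p&\kappa-2p,\ 2p&\kappa-4p,\ 4p&\kappa,\ 0&0,\ \kappa\\
x_i&1&1&1&1&x&x'
\end{array}
\]
Call this tree $T(p,R)$. By \eqref{eq:dn}, its diameter is $(2R+1)N-1$ and its order is $n=n_0+2\ell(x+x')$.

\begin{lem}\label{lem:seven}
The tree $T(p,R)$ satisfies the hypotheses of part 2 of Proposition~\ref{prop:mult} for each of the $3p$ values $\lambda\in\Lambda_\ell\setminus\Lambda_p$.
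\end{lem}

\begin{proof}
For such $\lambda$, the number $\zeta=\omega^{2p}$ is a primitive seventh root of unity, and $\omega^{2\kappa}=\bar\omega$. The sequence $(\alpha_i)$ starts with 1, ends with $\bar\omega$, and in between consists of the six blocks
\[2(1,\zeta^6,\zeta^5,\zeta^3,\zeta,\zeta^2,\zeta^4),\qquad 2(\bar\omega\zeta^{-t},\zeta^t)\ \ (t=1,2,4),\qquad 2x(\bar\omega,1),\qquad 2x'(1,\bar\omega).\]
Let $\Sigma_B$ be the sum of the terms of a block $B$. The first block has sum 0, and $(1+\omega)(\bar\omega\bar\xi+\xi)$ is real for every complex $\xi$. So each $\Sigma_B$ is a real multiple of $1+\bar\omega$. The same is then true of $\sum_i\alpha_i$, which is the first hypothesis.

It also follows that the pairs of terms from two different blocks contribute 0 to the area. The pairs formed by a term of $B$ and one of the two end terms contribute $\im\Sigma_B+\im(\overline{\Sigma_B}\,\bar\omega)=2\im\Sigma_B$. Therefore
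\[\area(\alpha_0,\dots,\alpha_{18})=-\im\omega+\sum_BW(B),\qquad\text{where }W(B)=\area(B)+2\im\Sigma_B .\]

In the ordering $0,6,5,3,1,2,4$ of $\mathbb Z/7\mathbb Z$, the residues $e$ that come before $e+t$ are $0,1,3$ for $t=1$, are $0,2,6$ for $t=2$, and are $0,5,6$ for $t=4$. Each unordered pair of residues is $\{e,e+t\}$ for exactly one $e$ and one $t\in\{1,2,4\}$. So the first block has
\[W=4(3-4)\im(\zeta+\zeta^2+\zeta^4).\]
The block $2(\bar\omega\zeta^{-t},\zeta^t)$ has
\[W=4\im(\omega\zeta^{2t})-4\im(\omega\zeta^t)+4\im\zeta^t .\]
Doubling permutes $\{1,2,4\}$ modulo 7, so these three blocks together give $4\im(\zeta+\zeta^2+\zeta^4)$ and cancel the first block. The last two blocks give $(4x^2-4x)\im\omega$ and $(-4x'^2-4x')\im\omega$. Finally,
\[4x^2-4x-4x'^2-4x'=(x+x')(2\ell+2)=n_0+2\ell(x+x')=n,\]
so the area is $(n-1)\im\omega$.
\end{proof}

\begin{thm}\label{thm:sqrt}
For every positive integer $p\equiv3\pmod4$, there is a tree $T$ of diameter $d=259p(14p+1)-1$ with
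\[\qD(T)\le d+1-3p\le d+1-\frac{\sqrt d}{21}.\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:mult} and Lemma~\ref{lem:seven} to $T(p,18)$. The second inequality holds because $d<3626p^2+259p\le(61p)^2$ for $p\ge3$.
\end{proof}

\subsection{Trees of every large diameter}

To reach other diameters we shorten $T(p,R)$ while keeping most of its multiple eigenvalues. Suppose that a tree $T$ has a pendant path $Z=z_0z_1\cdots z_{s-1}$, joined to the rest of $T$ by an edge $vz_0$. For $0\le b<s$, \emph{folding $Z$ by $b$} means replacing the edge $vz_0$ by $vz_b$.

\begin{lem}\label{lem:fold}
Let $s$ be odd, let $\lambda\in\Lambda_s$, and let $T'$ be obtained by folding $Z$ by $b$. Then $m_{T'}(\lambda)\ge m_T(\lambda)-1$. If $\lambda\notin\Lambda_{2b+1}$, then $m_{T'}(\lambda)\ge m_T(\lambda)$.
\end{lem}

\begin{proof}
Let $\bff$ be the cosine vector of $Z$, extended by zero. Let $\by$ and $c$ satisfy the conditions of Lemma~\ref{lem:eig} for $T$. On $Z$ the first condition reads
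\[(L_Z-\lambda I)\by|_Z+\bigl(\by(z_0)-\by(v)\bigr)\be_{z_0}=c(\tau_Z-\be_{z_0}).\]
Taking the inner product with $\bff|_Z$ and using Remark~\ref{rem:cos} gives $\by(v)-\by(z_0)=c$. Hence $(L_Z-\lambda I)\by|_Z=c\tau_Z$.

Suppose that $\by'=\by+\beta\bff$ satisfies $\by'(z_b)=\by(z_0)$. Then $\by'(v)-\by'(z_b)=c$ and $(L_Z-\lambda I)\by'|_Z=c\tau_Z$, and $\by'$ agrees with $\by$ off $Z$. So $(L_{T'}-\lambda I)\by'=c\tau_{T'}$. Since $\bff|_Z\perp\tau_Z$, we also have
\[\tau_{T'}^T\by'=\tau_T^T\by+\by(z_0)-\by'(z_b)=c(n-1).\]
Thus $\D(T')\by'=-\frac2\lambda\by'$.

We may take $\beta=0$ whenever $\by(z_b)=\by(z_0)$, which proves the first claim. If $\lambda\notin\Lambda_{2b+1}$, then $\bff(z_b)\ne0$, so a suitable $\beta$ exists for every $\by$ and depends linearly on $\by$. If $\by'=0$, then $\by=-\beta\bff$ and $\by(z_0)=0$, so $\by=0$. Hence the map $\by\mapsto\by'$ is injective, which proves the second claim.
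\end{proof}

\begin{thm}\label{thm:all}
For every sufficiently large $d$, there is a tree $T$ of diameter $d$ with $\qD(T)\le d+1-d^{1/3}/90$.
\end{thm}

\begin{proof}
Let $p$ be the largest integer with $p\equiv107\pmod{148}$ and $2000(7p)^3\le d$. For large $d$ we have $p\ge d^{1/3}/90$. Define $\ell$ and $N$ as before. Then $p\equiv3\pmod4$ and $37\mid4\ell+1$. Define $b$ by $2b+1=(4\ell+1)/37$. Then $\ell/20\le b<2p/5$, and $2b+1$ is coprime to $N$.

Let $R$ be the least even integer with $(2R+1)N\ge d+1$, and write
\[(2R+1)N-(d+1)=Fb+b',\qquad F\ge0,\quad0\le b'<b .\]
The left side is less than $4N$, so $F\le80(2\ell+1)$. Since $d\ge2000\ell^3$, $N\le3\ell^2$ and $\ell\ge749$, we get $2(R-17)\ge4F+1$. In particular $R\ge18$.

The \emph{spine} of $T(p,R)$ is $P$ together with the pendant paths at $u_0$ and $u_m$. The part of the spine before $u_{j_1}$ is a pendant path with more than $j_1\ge2(R-17)N$ vertices. So for $0\le i\le F$, the first $(4i+1)N$ vertices of the spine form a pendant path $Z_i$. Fold $Z_F,Z_{F-1},\dots,Z_1$ by $b$, in this order, and then fold $Z_0$ by $b'$. Each $Z_i$ is still a pendant path when it is folded. Call the result $T$.

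The spine now has $d+1$ vertices. Every path hanging from it has at most $\ell$ vertices and is attached at distance at least $\ell$ from both ends. Hence $\diam(T)=d$. With $X$ as in \eqref{eq:dn}, the order of $T$ is
\[n=d+1+\ell X+Fb+b'.\]

Put $\Lambda=\Lambda_{2\ell+1}\cup(\Lambda_\ell\setminus\Lambda_p)$. This set is contained in $\Lambda_N$ and is disjoint from $\Lambda_{2b+1}$. By Lemma~\ref{lem:fold}, the folds by $b$ do not lower the multiplicity for any $\lambda\in\Lambda$. The last fold lowers it by at most one for at most $|\Lambda_{2b'+1}|=b'$ values. So Proposition~\ref{prop:mult} and Lemma~\ref{lem:seven} give
\[\sum_{\lambda\in\Lambda}\bigl(m_T(\lambda)-1\bigr)\ge\ell X+3p-b'.\]

The folds by $b$ create $F$ pendant paths with $b$ vertices each, and consecutive ones are attached at distance $4N-b$ from each other. The path joining the leaves of two consecutive ones has $4N+b+1$ vertices. This number is divisible by $2b+1$, because
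\[2(4N+b+1)=(4\ell+1)^2+(2b+1).\]
For $\lambda\in\Lambda_{2b+1}$, the cosine vector of this path vanishes at the two points of attachment, which are its only vertices with a neighbor off the path. So it extends by zero to an eigenvector of $L_T$. These vectors are independent, as their entries at the leaves show. The eigenspace of $L_T$ for $\lambda$ therefore has dimension at least $F-1$, and it meets $\tau_T^\perp$ in dimension at least $F-2$. By Lemma~\ref{lem:eig}, $m_T(\lambda)\ge F-2$ for each of these $b$ values of $\lambda$.

Now \eqref{eq:count}, applied to $\Lambda\cup\Lambda_{2b+1}$, gives
\[\qD(T)\le n-(\ell X+3p-b')-b(F-3)=d+1-3p+3b+2b'\le d+1-p.\qedhere\]
\end{proof}

\begin{rem}
We have not determined the minimum of $\qD(T)$ over trees of diameter $d$. By Theorem~\ref{thm:sqrt}, no lower bound of the form $d-o(\sqrt d)$ holds, while the lower bound in \cite{A16} is about $d/2$. Whether $\qD(T)\ge(1-o(1))d$ remains open.
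\end{rem}

\end{document}
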